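\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Orb}{\operatorname{Map}_{\mathrm{orb}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title[The product decomposition of orbifold mapping spaces]
{A Short Proof of the Infinite Product Decomposition of Orbifold
Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tamanoi proved that the generating series of orbifold mapping spaces
from a manifold $\Sigma$ to the symmetric products of $M/G$ is an
infinite product, with one factor for each finite connected covering
of $\Sigma$. His proof rests on a classification of equivariant
principal bundles and on a structure theorem for centralizers in
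wreath products. We give a short, self-contained proof that needs
neither. The group $\pi_1(\Sigma)\times G$ acts on the space of all
maps from the universal cover of $\Sigma$ to $M$, and the formula is
the orbit decomposition of sets over this one space. The homeomorphism
is explicit, and $G$ may be any discrete group.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and summary of results}

Let a finite group $G$ act on a complex manifold $M$. The orbifold
elliptic genus of $M/G$ is, formally, an $S^1$-equivariant index on the
space of paths in $M$ that close up to an element of $G$. Dijkgraaf,
Moore, Verlinde and Verlinde \cite{DMVV} found an infinite product for
the generating function of these genera over the symmetric products of
a manifold, and Borisov and Libgober \cite{BL} extended it to
orbifolds. Behind their formula lies the fact that a loop in a
symmetric product breaks up into longer loops, one for each cycle of a
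permutation. Tamanoi \cite{T} showed that the factorization holds for
the mapping spaces themselves, with the circle replaced by any
connected manifold. Our aim is a direct proof of his theorem.

We first recall the spaces involved. Let $G$ be a discrete group, $M$ a
left $G$-space, and $\Sigma$ a connected manifold. Its fundamental
group $\Gamma$ acts on the right of the universal cover $\tS$. Spaces
of maps on $\tS$ carry the compact-open topology. For
$\theta\in\Hom(\Gamma,G)$, let $\Map_\theta(\tS,M)$ consist of the maps
$\alpha$ with $\alpha(u\gamma)=\theta(\gamma)^{-1}\alpha(u)$ for all
$u\in\tS$ and $\gamma\in\Gamma$. The \emph{orbifold mapping space} is
\begin{equation}\label{orb}
\Orb(\Sigma,M/G)=
\Bigl(\coprod_{\theta\in\Hom(\Gamma,G)}\Map_\theta(\tS,M)\Bigr)\Big/G,
\end{equation}
where $g(\theta,\alpha)=(g\theta g^{-1},g\alpha)$. As a target,
$SP^n(M/G)$ stands for $M^n$ with the action of the wreath product
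$G_n=G^n\rtimes\mathfrak S_n$, in which $w=(g_1,\dots,g_n;s)$ acts by
$(wm)_i=g_im_{s^{-1}(i)}$.

Up to isomorphism, the finite connected coverings of $\Sigma$ are the
spaces $\Sigma_H=\tS/H$, one for each conjugacy class $[H]$ of
subgroups of finite index in $\Gamma$. The covering $\Sigma_H$ has
$|\Gamma/H|$ sheets and deck group
$\mathcal D(\Sigma_H/\Sigma)=N_\Gamma(H)/H$. An element
$\gamma\in N_\Gamma(H)$ acts on $\Orb(\Sigma_H,M/G)$ by precomposition:
\begin{equation}\label{deck}
\gamma\,[\rho,f]=
\bigl[\,h\mapsto\rho(\gamma^{-1}h\gamma),\ u\mapsto f(u\gamma)\,\bigr].
\end{equation}
If $\gamma\in H$, the pair on the right is $\rho(\gamma)^{-1}(\rho,f)$.
So \eqref{deck} is an action of the deck group.

For a space $X$, put $SP^r(X)=X^r/\mathfrak S_r$ and
$S_t(X)=\sum_{r\ge0}t^rSP^r(X)$. Power series of spaces are added and
multiplied using disjoint unions and Cartesian products, and $\cong$
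between two series means a homeomorphism of each coefficient.

\begin{TheoremA}[Tamanoi's Product Decomposition]
Let $\Sigma$ be a connected manifold, $G$ a discrete group, and $M$ a
$G$-space. Then
\begin{equation}\label{main}
\sum_{n\ge0}p^n\Orb\bigl(\Sigma,SP^n(M/G)\bigr)\cong
\prod_{[\Sigma'\to\Sigma]}S_{p^{|\Sigma'/\Sigma|}}
\bigl(\Orb(\Sigma',M/G)/\mathcal D(\Sigma'/\Sigma)\bigr),
\end{equation}
where $\Sigma'\to\Sigma$ ranges over the finite connected coverings up
to isomorphism, and $|\Sigma'/\Sigma|$ is the number of sheets.
\end{TheoremA}

Theorem A of \cite{T} is the case in which $G$ is finite and $M$ is a
manifold. We do not assume that $\Gamma$ is finitely generated.

The homeomorphism is easy to describe. A point on the left of
\eqref{main} is represented by $\theta\colon\Gamma\to G_n$ and
$\alpha=(\alpha_1,\dots,\alpha_n)\colon\tS\to M^n$. Through $\theta$,
the group $\Gamma$ permutes $\{1,\dots,n\}$. \emph{Keep one coordinate
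$\alpha_i$ from each orbit and discard the others.} If $H_i$ is the
stabilizer of $i$, then $\alpha_i$ is an orbifold map on
$\Sigma_{H_i}$, and the coordinates kept form a point on the right.

The proof in \cite{T} splits the left side over the conjugacy classes
of $\theta$ and computes the quotient of each summand by the
centralizer of $\theta$. For this it imports three results from
\cite{T2}: the classification of irreducible $\Gamma$-equivariant
principal $G$-bundles, the description of the centralizer as a product
of wreath products of their automorphism groups, and an exact sequence
computing those groups. Farsi and Seaton \cite{FS} use the same results
to extend the numerical formulas to other orbifolds. A second approach
is through groupoids and stacks. Costello \cite[Corollary 2.2.2]{C}
identifies maps into a symmetric power of a Deligne--Mumford stack with
maps out of finite \'etale covers, and Ganter \cite[\S4]{Ga1},
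\cite[\S3]{Ga2} treats loop groupoids and inertia groupoids of
symmetric powers. This viewpoint explains \eqref{main} well. To turn it
into a proof, one must still set up the topological mapping stacks,
compare them with \eqref{orb}, and identify the topologies on the
coarse quotients.

We use no bundles, stacks or centralizers. Instead we let the single
group $K=\Gamma\times G$ act on the single space $Y=\Map(\tS,M)$. A
point on the left of \eqref{main} then becomes a $K$-set with an
equivariant map to $Y$, and the point on the right is its list of
orbits. The topology takes care of itself, because the map that lists
the orbits is open.

Several ingredients are borrowed. Splitting an object into connected
pieces underlies all the work above, as well as the exponential
principle of Dress and M\"uller \cite{DM}. The closest model for our
argument is the decomposition by orbit type of finite equivariant sets
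over a space, which Guillou and May \cite[\S5]{GM} use for finite
groups in their proof of the tom Dieck splitting. The view of $G_n$ as
the automorphism group of a free $G$-set, and the action of
$N_\Gamma(H)\times G$ on twisted maps, appear in \cite{T2,T}. Encoding
a homomorphism by its graph is standard in equivariant bundle theory.
What we add is the reduction of Theorem A to the one $K$-space $Y$,
together with the open map argument. The proof quotes no result from
any of these papers.

Section 2 contains the whole proof of Theorem A. In section 3 we apply
the same argument to constant maps and recover the product formula for
orbifold Euler characteristics. The identity for geometric Hecke
operators on tori \cite[Theorem B]{T} is independent of Theorem A and
is not treated here.

\section{Orbits and the product decomposition}

Let $K=\Gamma\times G$ act on $Y=\Map(\tS,M)$ by
\begin{equation*}
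\bigl((\gamma,g)y\bigr)(u)=g\,y(u\gamma).
\end{equation*}
This is a left action by homeomorphisms. We regard $\Gamma$ and $G$ as
subgroups of $K$. Recall that orbit maps are continuous and open, that
finite products of such maps are again continuous and open, and that a
continuous open surjection is a quotient map.

We begin with the right side of \eqref{main}. Say that a $K$-set has
\emph{degree} $n<\infty$ if $G$ acts on it freely with exactly $n$
orbits. Call a subgroup $L\subset K$ \emph{admissible} if $K/L$ has
some finite degree. Since $G$ is normal in $K$, it acts freely on $K/L$
exactly when $L\cap G=1$. Its set of orbits is $\Gamma/H$, where $H$ is
the image of $L$ in $\Gamma$. So the admissible subgroups are the
graphs $\{(h,\rho(h))\mid h\in H\}$ of homomorphisms
$\rho\colon H\to G$ with $H$ of finite index, and the degree of $K/L$
is $|\Gamma/H|$. Form the $K$-space
\begin{equation*}
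E=\coprod_{L\text{ admissible}}Y^L,\qquad k(L,y)=(kLk^{-1},ky),
\end{equation*}
where $Y^L$ is the fixed subspace. Give the point $[L,y]\in E/K$ the
degree of $K/L$. Let $B_n$ be the open subspace of
$\coprod_{r\ge0}SP^r(E/K)$ consisting of the unordered tuples whose
degrees add up to $n$.

\begin{prop}\label{right}
The coefficient of $p^n$ on the right of \eqref{main} is homeomorphic
to $B_n$.
\end{prop}

\begin{proof}
If $L$ is the graph of $\rho\colon H\to G$, then $y\in Y^L$ means
$\rho(h)y(uh)=y(u)$ for all $u$ and $h$. That is,
$Y^L=\Map_\rho(\tS,M)$. Hence $E=\coprod_HE_H$, where
$E_H=\coprod_{\rho\in\Hom(H,G)}\Map_\rho(\tS,M)$. The element
$(\gamma,g)$ carries $E_H$ onto $E_{\gamma H\gamma^{-1}}$, so
\begin{equation*}
E/K=\coprod_{[H]}X_H,\qquad X_H=E_H/(N_\Gamma(H)\times G).
\end{equation*}
Now $E_H/G=\Orb(\Sigma_H,M/G)$ by \eqref{orb}, and $N_\Gamma(H)$ acts
on it by \eqref{deck}. Thus
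$X_H=\Orb(\Sigma_H,M/G)/\mathcal D(\Sigma_H/\Sigma)$, and its points
have degree $|\Gamma/H|$. Sorting the entries of a tuple by the summand
they lie in identifies $B_n$ with the disjoint union of the spaces
$\prod_{[H]}SP^{r_H}(X_H)$, over all families of integers $r_H\ge0$
with $\sum_{[H]}r_H|\Gamma/H|=n$. This is the required coefficient.
\end{proof}

We turn to the left side, whose coefficient of $p^n$ is $A_n/G_n$ with
\begin{equation*}
A_n=\coprod_{\theta\in\Hom(\Gamma,G_n)}\Map_\theta(\tS,M^n).
\end{equation*}
Let $F=G\times\{1,\dots,n\}$, with $G$ acting by left multiplication.
For a $K$-set $P$, let $\Map_K(P,Y)$ be the space of $K$-maps
$a\colon P\to Y$, with the topology of pointwise convergence. Two pairs
$(P,a)$ and $(P',a')$ are \emph{isomorphic} if there is a $K$-bijection
$w\colon P\to P'$ with $a'\circ w=a$.

\begin{prop}\label{left}
We have $A_n\cong\coprod_P\Map_K(P,Y)$, where $P$ ranges over the
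$K$-set structures on $F$ that extend its $G$-action. Two points lie in
the same $G_n$-orbit if and only if they are isomorphic.
\end{prop}

\begin{proof}
A $G$-automorphism of $F$ is determined by its values at the points
$(1,i)$. So $G_n$ is the group of all such automorphisms, with
$w=(g_1,\dots,g_n;s)$ acting by
\begin{equation}\label{wreath}
w^{-1}(g,i)=\bigl(gg_i,s^{-1}(i)\bigr).
\end{equation}
A homomorphism $\theta\colon\Gamma\to G_n$ is therefore the same as a
$\Gamma$-action on $F$ commuting with $G$, that is, a $K$-set $P$ as in
the statement.

Regard $m\in M^n$ as the $G$-map $F\to M$, $(g,i)\mapsto gm_i$. Then
$wm=m\circ w^{-1}$. In the same way, a map
$\alpha\in\Map(\tS,M^n)=Y^n$ corresponds to the $G$-map
$a\colon F\to Y$, $(g,i)\mapsto g\alpha_i$, and this correspondence is
a homeomorphism. We have $a(x)(u)=\alpha(u)(x)$, so
\begin{equation*}
\bigl(\gamma\,a(x)\bigr)(u)=\alpha(u\gamma)(x),\qquad
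a(\gamma x)(u)=\bigl(\theta(\gamma)^{-1}\alpha(u)\bigr)(x).
\end{equation*}
Hence $\alpha\in\Map_\theta(\tS,M^n)$ exactly when $a$ is a $K$-map.
Finally, $w\in G_n$ sends $(\theta,a)$ to
$(w\theta w^{-1},a\circ w^{-1})$. So it sends $(P,a)$ to $(P',a')$
exactly when it is an isomorphism between them. Every isomorphism
commutes with $G$, and so belongs to $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $(P,a)\in A_n$. The stabilizer $K_x$ of a point $x\in P$ is
admissible and fixes $a(x)$. So we have a $K$-map
\begin{equation*}
e\colon P\longrightarrow E,\qquad e(x)=\bigl(K_x,a(x)\bigr).
\end{equation*}
Choose representatives $x_1,\dots,x_r$ of the $K$-orbits in $P$, and put
\begin{equation*}
\Psi(P,a)=\bigl\{[e(x_1)],\dots,[e(x_r)]\bigr\}\in SP^r(E/K).
\end{equation*}
This does not depend on the choice, since $e$ is equivariant. The
degrees of the orbits add up to $n$, so $\Psi$ maps $A_n$ to $B_n$.

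\emph{The map $\Psi$ is onto.} Let $(L_1,y_1),\dots,(L_r,y_r)$ be
points of $E$ whose degrees add up to $n$. The $K$-set
$\coprod_jK/L_j$ has degree $n$, so as a $G$-set it can be identified
with $F$. Together with the $K$-map $kL_j\mapsto ky_j$, it gives a
point of $A_n$ with image $\{[L_1,y_1],\dots,[L_r,y_r]\}$.

\emph{Its fibres are the $G_n$-orbits.} An isomorphism carries orbit
representatives to orbit representatives and preserves $e$, so it
preserves $\Psi$. Conversely, let $\Psi(P,a)=\Psi(P',a')$. Number the
representatives so that $[e(x_j)]=[e'(x_j')]$, and move each $x_j'$
within its orbit so that $e(x_j)=e'(x_j')$. Then $x_j$ and $x_j'$ have
the same stabilizer and the same image in $Y$. Hence
$kx_j\mapsto kx_j'$ is an isomorphism from $(P,a)$ to $(P',a')$, and
Proposition \ref{left} applies.

\emph{It is continuous and open.} On the summand of $A_n$ indexed by
$P$, it is the composite
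\begin{equation*}
\Map_K(P,Y)\longrightarrow\prod_{j=1}^rY^{K_{x_j}}
\hookrightarrow E^r\longrightarrow(E/K)^r\longrightarrow SP^r(E/K).
\end{equation*}
The first arrow is evaluation at $x_1,\dots,x_r$. It is a
homeomorphism, with inverse $(y_j)\mapsto(kx_j\mapsto ky_j)$. The
second is the inclusion of an open summand, the third is a product of
orbit maps, and the fourth is an orbit map.

Thus $\Psi$ induces a homeomorphism $A_n/G_n\cong B_n$. By Proposition
\ref{right}, this is \eqref{main}.
\end{proof}

To obtain the description given in the introduction, take
representatives of the form $x=(1,i)$. Then $a(x)=\alpha_i$. By
\eqref{wreath}, $K_x$ is the graph of the homomorphism $H_i\to G$ that
sends $h$ to the $i$-th $G$-component of $\theta(h)$.

The centralizer of $\theta$ is the automorphism group of $P$. We did
not have to compute it, because the proof asks only whether two pairs
are isomorphic.

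Any homeomorphism of $\tS$ commuting with $\Gamma$ acts on $Y$ by a
$K$-map, and $\Psi$ commutes with the induced maps of $A_n$ and $B_n$.
In particular, for $\Sigma=S^1$ the decomposition respects rotation of
loops. Also, if $M$ is a smooth $G$-manifold, the proof applies
unchanged to spaces of smooth maps with the $C^\infty$ topology.

\section{Generating functions for constant maps}

For any discrete group $\Gamma$, the space of constant orbifold maps is
\begin{equation*}
C_\Gamma(M/G)=
\Bigl(\coprod_{\theta\in\Hom(\Gamma,G)}M^{\theta(\Gamma)}\Bigr)\Big/G.
\end{equation*}
For $H\subset\Gamma$, an element $\gamma\in N_\Gamma(H)$ acts on
$C_H(M/G)$ by sending $[\rho,m]$ to
$[h\mapsto\rho(\gamma^{-1}h\gamma),m]$. Write
$Z_H=C_H(M/G)/N_\Gamma(H)$.

\begin{prop}[{\cite[Proposition 3.1]{T}}]\label{const}
For all discrete groups $\Gamma$ and $G$ and every $G$-space $M$,
\begin{equation*}
\sum_{n\ge0}p^nC_\Gamma\bigl(SP^n(M/G)\bigr)\cong
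\prod_{[H]}S_{p^{|\Gamma/H|}}(Z_H),
\end{equation*}
where $[H]$ ranges over the conjugacy classes of subgroups of finite
index.
\end{prop}

\begin{proof}
Section 2 uses only the right action of $\Gamma$ on $\tS$ and the
identity $\Map(\tS,M^n)=Y^n$. Replace $\tS$ by a point. Then $Y=M$,
$A_n/G_n=C_\Gamma(SP^n(M/G))$, and $X_H=Z_H$.
\end{proof}

\begin{cor}[{\cite[Theorem C]{T2}}]
If $\Gamma$ is finitely generated, $G$ is finite, and $M$ is a compact
smooth $G$-manifold, then
\begin{equation*}
\sum_{n\ge0}p^n\chi\bigl(C_\Gamma(SP^n(M/G))\bigr)
=\prod_{[H]}\bigl(1-p^{|\Gamma/H|}\bigr)^{-\chi(Z_H)}.
\end{equation*}
\end{cor}

\begin{proof}
The group $\Gamma$ has finitely many subgroups of each index, and each
has finitely many homomorphisms to $G$. So $Z_H$ is the quotient of a
finite union of compact smooth manifolds by a group acting through a
finite group. Such a quotient is a finite polyhedron \cite{I}. For a
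finite polyhedron $X$, Macdonald's formula \cite{Mac} states that
$\sum_rt^r\chi(SP^r(X))=(1-t)^{-\chi(X)}$. Apply it to each factor in
Proposition \ref{const}.
\end{proof}

\end{document}
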